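\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\overline{\mathcal S}}
\newcommand{\cF}{\mathcal F}
\newcommand{\TT}{\mathbb T}

\begin{document}

\title[Generalized cluster algebras with the same cluster complex]{On generalized cluster algebras\\ with the same cluster complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Li showed that two generalized cluster algebras have the same cluster complex when their initial data satisfy $BR=\overline B\,\overline R$. We show that much less is needed. (i) In the initial diagram, an arrow of weight at least $4$ that lies on no oriented cycle may be given any other weight at least $4$. (ii) If one pattern dominates the other at every seed, then the cluster complexes agree if and only if all corresponding rank two subpatterns have the same period.

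As applications, we answer Happel's question on tilting modules and multiple arrows. For a large class of generalized cluster algebras, we also determine all generalized cluster algebras with the same cluster complex.
\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ1}, is generated by cluster variables $x_{i;t}$, produced by mutations along the $n$-regular tree $\TT_n$. The coincidences among these variables determine its cluster complex and its exchange graph. In the generalized cluster algebras of Chekhov and Shapiro \cite{CS}, the exchange binomial in direction $k$ becomes a polynomial of degree $r_k$. We write $R=\mathrm{diag}(r_1,\dots,r_n)$.

Call two generalized cluster patterns $\cS$ and $\bS$ of rank $n$ \emph{synchronous} if
\[
x_{i;t}=x_{j;t'}\iff \overline x_{i;t}=\overline x_{j;t'}\qquad\text{for all } i,j,t,t'.
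\]
Then $x_{i;t}\mapsto\overline x_{i;t}$ is a bijection that preserves clusters. Cao and Li \cite[Theorem 3.7]{CL2} proved that this holds if $B_{t_0}R=\overline B_{t_0}\overline R$.

The \emph{diagram} at $t$ has an arrow $i\to j$ of \emph{weight} $r_ir_j|b^t_{ij}b^t_{ji}|$ whenever $b^t_{ij}>0$; compare \cite{FZ2}. Nakanishi's synchronicity theorem \cite{N}, combined with rescaling \cite{R1,AC}, shows that equal initial diagrams already suffice. Up to reversal of components, this is the most general sufficient condition we know in the literature. We study what happens when the diagrams differ.

Call an arrow \emph{heavy} if its weight is at least $4$, and \emph{light} otherwise. The \emph{truncated weight} of a pair of vertices is the minimum of its weight and $4$, and is $0$ if there is no arrow. It records the period of the corresponding rank two subpattern. So synchronous patterns satisfy
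\begin{equation}\label{local}
\text{$\cS$ and $\bS$ have the same truncated weights at every $t\in\TT_n$.}
\end{equation}

Our first result, Theorem \ref{thmA}, is a criterion at the initial seed: the weights of heavy arrows outside oriented cycles have no influence on the cluster complex. The rest of the diagram is arbitrary.

Our second result, Theorem \ref{thmB}, says that the necessary condition \eqref{local} is also sufficient when one pattern dominates the other. Here the weights may differ on oriented cycles too. This is not a formal statement, because rank two cycles do not generate the fundamental group of an exchange graph in general \cite[Remark 9.19]{FST}.

Theorem \ref{thmA} has two applications. Happel asked whether the complex of tilting modules of an acyclic quiver is independent of the multiplicities of its multiple arrows. Warkentin \cite{W} gave a partial answer, and proposed to mutate quivers with polynomial multiplicities. Corollary \ref{corHappel} answers the question affirmatively. (For acyclic matrices, the Coxeter-theoretic descriptions in \cite{IS,ST,HK} point to the same conclusion, but they do not apply to general diagrams.) Next, Theorem \ref{thmclass} lists all patterns synchronous with a given one, for a class of diagrams that includes all connected diagrams without heavy arrows.

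We conjecture that \eqref{local} implies synchrony with no further hypothesis. We have not proved this. Theorems \ref{thmB} and \ref{thmclass} are the cases we can settle.

Section 2 fixes notation and collects the known results we use. Theorems \ref{thmA} and \ref{thmB} are proved in Section 3, and the applications are in Section 4.

\section{Preliminaries}

\subsection{Generalized cluster algebras and their diagrams}
Write $[a]_+=\max(a,0)$. An $(R,\mathbf z)$-cluster pattern, or generalized cluster pattern, assigns a seed $(B_t,\mathbf x_t,\mathbf y_t)$ with skew-symmetrizable $B_t$ to each $t\in\TT_n$. Its exchange relations are
\[
x_kx_k'=\Big(\prod_jx_j^{[-b_{jk}]_+}\Big)^{r_k}\frac{Z_k(\hat y_k)}{Z_k|_{\mathbb P}(y_k)},\qquad \hat y_k=y_k\prod_jx_j^{b_{jk}},
\]
where $Z_k$ is a monic reciprocal polynomial of degree $r_k$. See \cite[Section 2]{CL2} for the full definition. The case $R=I_n$ is called {\bf classic}. The matrices $B_tR$ mutate by the classic rule. Hence so do the real skew-symmetric matrices
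\[
Q_t=(q^t_{ij}),\qquad q^t_{ij}=\operatorname{sgn}(b^t_{ij})\sqrt{r_ir_j|b^t_{ij}b^t_{ji}|}.
\]
That is, mutation at $k$ negates row and column $k$, and otherwise
\begin{equation}\label{mut}
q'_{ij}=q_{ij}+[q_{ik}]_+[q_{kj}]_+-[-q_{ik}]_+[-q_{kj}]_+ .
\end{equation}
An arrow is heavy exactly when $|q_{ij}|\ge2$. A {\bf period} is a triple $(t,t',\sigma)$, with $\sigma$ a permutation, such that $x_{\sigma(i);t'}=x_{i;t}$ for all $i$.

\begin{theorem}[{\cite{CL1}, \cite[Sections 3 and 4]{CL2}}]\label{thmCL}\
\begin{itemize}
\item[(i)] If $B_{t_0}R=\overline B_{t_0}\overline R$, then $\cS$ and $\bS$ are synchronous.
\item[(ii)] The clusters containing given cluster variables form a connected subgraph of the exchange graph.
\item[(iii)] If any two members of a set of cluster variables lie in a common cluster, then the whole set lies in a cluster.
\item[(iv)] The permutation of a period identifies the two seeds and preserves the skew-symmetrizer.
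\end{itemize}
\end{theorem}

By (i), \emph{we may and do assume that our patterns are classic, with trivial coefficients}. By (ii), two patterns are synchronous if and only if they have the same periods. Replacing $B$ by $-B$ changes no cluster variable.

Alternating mutations at a pair of weight $0,1,2,3$ first return to the same cluster after $4,5,6,8$ steps respectively. For a heavy arrow they never return \cite{FZ1}. This proves that \eqref{local} is necessary; the same observation is used in \cite{CZ}.

A {\bf model} of a real skew-symmetric matrix $Q$ is an integer matrix $B=D^{-1/2}QD^{1/2}$, where $D=\mathrm{diag}(d_i)$ has positive integer entries.

\begin{lemma}\label{lemmodel}
Suppose that $q_{ij}^2\in\mathbb Z$ and $q_{ij}\sqrt{d_id_j}\in\mathbb Q$ for all $i,j$, where the $d_i$ are squarefree positive integers. Then $D$ defines a model of $Q$. In particular, if $Q$ has a model, then for each $k$ it has one with $d_k=1$.
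\end{lemma}
\begin{proof}
The number $b_{ij}=q_{ij}\sqrt{d_j/d_i}$ is rational, and $d_ib_{ij}^2$ is an integer. Since $d_i$ is squarefree, $b_{ij}$ is an integer. For the last claim, replace each $d_i$ by the squarefree part of $d_id_k$.
\end{proof}

We {\bf rescale} the $C$- and $G$-matrices of a model by multiplying the $(i,j)$ entry by $\sqrt{d_i/d_j}$. The results depend only on $Q$ \cite{AC}. Every $c$-vector $c_k$ is nonnegative or nonpositive \cite[Corollary 5.5]{GHKK}. If $\varepsilon$ is its sign, then by \cite{NZ} mutation at $k$ acts on rescaled $c$-vectors by
\begin{equation}\label{cmut}
c_k'=-c_k,\qquad c_j'=c_j+[\varepsilon q_{kj}]_+c_k\quad(j\ne k).
\end{equation}

\begin{lemma}\label{lemsign}
Suppose that for all $t,t'$ the $C$-matrices of $\cS$ and $\bS$ at $t'$, with initial vertex $t$, have entrywise the same signs in $\{+,0,-\}$. Then $\cS$ and $\bS$ are synchronous. In particular, all models of $Q$ give synchronous patterns.
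\end{lemma}
\begin{proof}
By \cite{N}, $(t,t',\sigma)$ is a period if and only if this $C$-matrix is the permutation matrix of $\sigma$. An integer matrix of determinant $\pm1$ with the sign pattern of a permutation matrix equals that matrix.
\end{proof}

\subsection{Scattering diagrams}
Suppose that $Q$ has a model. Let $N$ be the real vector space with basis $(e_i)$ and skew form $\{e_i,e_j\}=q_{ij}$. Let $M$ be its dual, and put $\alpha^*=\{\alpha,\cdot\}\in M$ for $\alpha\in N$.

The cluster scattering diagram of \cite{GHKK}, with principal coefficients, is pulled back from $M$. Its lattice is spanned by positive multiples of the $e_i$. Write the wall function at a general point $\theta$ of a wall as $\exp\sum_\alpha c_\alpha(\theta)\hat y^\alpha$. The sum is over the positive lattice vectors $\alpha$ with $\theta(\alpha)=0$. Each $c_\alpha$ is constant on the open cells of a finite polyhedral subdivision of $\alpha^\perp$. Let $W_\alpha$ be the closure of $\{c_\alpha\neq0\}$, and put $W_\alpha=\emptyset$ if $\alpha$ is not positive. Call $\alpha$ {\bf simple} if it is a positive multiple of some $e_i$.

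\begin{theorem}[{\cite[Theorems 1.12, 1.21 and 1.24]{GHKK}; see also \cite{Mu}}]\label{thmW}\
\begin{itemize}
\item[(i)] If $\alpha$ is simple, then $W_\alpha=\alpha^\perp$. Otherwise $\alpha^*\notin W_\alpha$.
\item[(ii)] If $\alpha$ is supported on $A$, then $W_\alpha$ is the preimage of the corresponding set for $Q|_A$. It is empty unless the support of $\alpha$ is connected.
\item[(iii)] Realize $\mu_k(Q)$ in $N$ by the basis $e_k'=-e_k$, $e_i'=e_i+[q_{ik}]_+e_k$ for $i\neq k$, and let $W'_\alpha$ be its sets. Put $\phi_-=\mathrm{id}$ and
\[
\phi_+\alpha=\alpha+\{\alpha,e_k\}e_k,\qquad \phi_+\theta=\theta+\theta(e_k)e_k^* .
\]
If $\pm\theta(e_k)>0$, then $\theta\in W_\alpha$ if and only if $\phi_\pm\theta\in W'_{\phi_\pm\alpha}$.
\end{itemize}
\end{theorem}

Note that $\phi_\pm(\alpha^*)=(\phi_\pm\alpha)^*$.

\subsection{Laurent expansions}
We now regard clusters as sets and index matrix entries by cluster variables. By Theorem \ref{thmCL}, each cluster variable $x$ has a well-defined $d_x$. For a subset $U$ of a cluster, let $\cF(U)$ be the connected graph of clusters containing $U$.

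Let $X,T\in\cF(U)$ and $w\in T$. The expansion of $w$ in $X$ is a monomial times $F_w(\hat y)$, where $F_w$ is the $F$-polynomial. Each monomial $\prod\hat y_x^{n_x}$ of $F_w$ gives a {\bf term} $\prod x^{a_x}$ of $w$. Its {\bf degree} $\beta$ and {\bf exponent} $m$ are the rescaled vectors
\[
\beta_x=n_x\sqrt{d_x/d_w},\qquad m_x=a_x\sqrt{d_x/d_w}.
\]
Thus $\beta$ is supported on $X\setminus U$, and $m=g+Q\beta$, where $g$ is the rescaled $g$-vector. We use three known facts.

\begin{itemize}
\item[(L1)] The coefficients are positive, and $m_u\ge0$ for $u\in U$. There is a least degree $0$ and a greatest degree $\beta_{\max}$. Replacing $Q$ by $-Q$ replaces $\beta$ by $\beta_{\max}-\beta$. See \cite{FZ4,GHKK,CL1}.
\item[(L2)] Adjoin a frozen variable $\xi$ with a real rescaled row $\delta$, which mutates by \eqref{mut}. Then the term of degree $\beta$ acquires the rescaled $\xi$-exponent $\delta\cdot\beta-\min_{\beta'}\delta\cdot\beta'\geq 0$, where $\beta'$ runs over the degrees of $w$. This is the separation formula \cite[Theorem 3.7]{FZ4}.
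\item[(L3)] For any cluster $T$ and any subset $V$ of a cluster, there is $X\in\cF(V)$ such that the $g$-vectors of $T$ in $X$ are nonnegative outside $V$. This is the enough $g$-pairs property \cite{CL1}, in the form given in \cite[Section 3.3]{CGY}.
\end{itemize}

A row supported on $Y\subseteq X$ is unchanged by mutations outside $Y$. So by (L2), the decomposition of $w$ according to $\beta|_Y$ is the same in all clusters of $\cF(U\cup Y)$.

\begin{lemma}\label{lemslice}
Let $A\subseteq X\setminus U$.
\begin{itemize}
\item[(i)] If $g_a\ge0$ for all $a\in A$, then $0$ is the only degree of $w$ supported on $A$.
\item[(ii)] Let a term have degree $\beta$ and exponent $m$, with $m_a<0$ for all $a\in A$. If $\beta$ is minimal among the degrees agreeing with it outside $A$, then $\beta+\sum_{a\in A}|m_a|e_a$ is a degree of $w$. If it is maximal among them, then $\beta-\sum_{a\in A}|m_a|e_a$ is a degree of $w$.
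\end{itemize}
\end{lemma}
\begin{proof}
Use principal coefficients at $X$, so that $w$ is a theta function \cite[Theorem 4.9]{GHKK}. Write $\vartheta^A$ for the theta functions of the seed in which only $A$ is mutable.

(i) The terms in question come from broken lines that bend only on walls supported on $A$. Their sum is therefore $\vartheta^A_g$. This is a monomial, because $g$ lies in the positive chamber for $A$ \cite[Proposition 3.8]{GHKK}.

(ii) By (L1) it suffices to treat the minimal case. Let $f$ be the sum of the terms whose degrees agree with $\beta$ outside $A$. Fix a finite order, and take a general point whose coordinates outside $A$ are large and positive. It is joined to the positive chamber by a path that, to this order, crosses only walls supported on $A$. These crossings preserve degrees outside $A$, and the expansion of $w$ at every general point is positive. Hence $f$ has a positive expansion at every general point of the scattering diagram for $A$.

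By \cite[Theorem 1 and its proof]{Ma}, such an element is a nonnegative combination of the $\vartheta^A$. By minimality, $\vartheta^A_m$ occurs in it. Theta functions indexed by the negative chamber are monomials in that chamber: apply \cite[Proposition 3.8]{GHKK} to $-Q$, whose scattering diagram is the negative of that of $Q$. So $\vartheta^A_m$ is obtained from its leading monomial by replacing each factor $a^{-1}$, $a\in A$, by the theta function $a^{-1}(1+\hat y_a+\cdots)$. All coefficients are nonnegative, and choosing $\hat y_a$ in every factor gives the required degree.
\end{proof}

If $w\notin X$, then $w$ has a nontrivial denominator \cite{CL1}. By Lemma \ref{lemslice}, $g$ then has a negative entry, and $w$ has at least two terms.

\section{Main results}

\subsection{Heavy arrows outside oriented cycles}
We replace an entry $q\ge2$ by $\zeta+\zeta^{-1}$ and show that mutation never mixes signs. The resulting matrices encode orbit mutations of a covering, a device used in \cite{AO,HL}. The first lemma follows walls backwards along the attractor flow of \cite{KS}. We write $\alpha_A$ for the part of $\alpha$ supported on $A$.

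\begin{lemma}\label{lemhalf}
Suppose that no arrow enters $A$ from its complement. Then $\theta(\alpha_A)\ge0$ for all $\theta\in W_\alpha$.
\end{lemma}
\begin{proof}
We use induction on the height of $\alpha$. If $\alpha$ is simple, then $\theta(\alpha_A)=0$. Otherwise we may take $\theta$ general, with $c_\alpha(\theta)\ne0$. By Theorem \ref{thmW}(i), $\theta+s\alpha^*\notin W_\alpha$ for large $s$. So $c_\alpha$ jumps at some point $\theta'=\theta+s\alpha^*$ with $s>0$, and $\theta'$ is a general point of a joint.

The product of wall crossings around this joint is trivial. In degree $\alpha$, the Baker--Campbell--Hausdorff formula expresses the jump through iterated brackets of lower terms. Hence $\alpha=\alpha^1+\dots+\alpha^l$ with $l\ge2$ and $\theta'\in W_{\alpha^i}$ for all $i$. By induction $\theta'(\alpha_A)\ge0$, so
\[
\theta(\alpha_A)=\theta'(\alpha_A)+s\{\alpha_A,\alpha-\alpha_A\}\ge0.\qedhere
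\]
\end{proof}

Let $Q$ have a model, and let $E$ be a set of arrows of $Q$, none of which lies on an oriented cycle. Put $\Lambda=\mathbb R[\zeta_e^{\pm1}:e\in E]$. Define a skew-symmetric matrix $P=(p_{ij})$ over $\Lambda$ by
\[
p_{ij}=-p_{ji}=\zeta_e+\zeta_e^{-1}\quad\text{for } e=(i\to j)\in E,
\]
and $p_{ij}=q_{ij}$ elsewhere. Call a matrix over $\Lambda$ {\bf coherent} if, in each entry, all nonzero coefficients have the same sign. We mutate a coherent matrix by \eqref{mut}, applying $[\ ]_+$ to coefficients. This preserves skew-symmetry, and also invariance under each substitution $\zeta_e\mapsto\zeta_e^{-1}$.

\begin{proposition}\label{procoh}
Every iterated mutation of $P$ is coherent.
\end{proposition}
\begin{proof}
Let $P=P_0,P_1,\dots,P_l$ be a sequence of mutations with $P_0,\dots,P_{l-1}$ coherent. We show that $P_l$ is coherent.

\emph{The covering.} Choose an integer $\nu$ exceeding the absolute values of all exponents in these matrices, and put $G=(\mathbb Z/2\nu)^E$. Let $\widetilde Q_s$ be the real skew-symmetric matrix indexed by $\{1,\dots,n\}\times G$ whose entry at $((i,g),(j,h))$ is the coefficient of $\zeta^{h-g}$ in the $(i,j)$ entry of $P_s$. It is $G$-invariant and has no arrow inside an orbit. By \eqref{mut}, if $P_{s+1}=\mu_k(P_s)$, then $\widetilde Q_{s+1}$ is obtained from $\widetilde Q_s$ by mutating at all vertices of $\{k\}\times G$.

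The matrix $\widetilde Q_0$, and hence each $\widetilde Q_s$, has a model. Indeed, Lemma \ref{lemmodel} applies if $d_{(k,g)}$ is the squarefree part of
\[
d_k\prod_{e=(i\to j)\in E}(d_id_j)^{g_e}.
\]

Put $\alpha_G=\sum_{g\in G}g\alpha$, and let $M^G\subseteq M$ be the invariant subspace. Call $\alpha$ \emph{attractive} if $W_\alpha\cap M^G$ contains a closed polyhedral cone that has codimension one in $M^G$ and contains $\alpha_G^*$. We claim that for each $s\le l$, every attractive vector for $\widetilde Q_s$ is simple. The argument will not need the scattering diagram to be $G$-invariant.

\emph{The claim for $s=0$.} Let $\alpha$ be attractive, and let $(i\to j)\in E$. Let $A_0$ consist of $i$ and all vertices of $Q$ with an oriented path to $i$. Then $j\notin A_0$, and no arrow enters $A=A_0\times G$. Write $\gamma=\alpha_G$. Lemma \ref{lemhalf} gives
\[
0\le|G|\,\gamma^*(\alpha_A)=-\{\gamma_A,\gamma-\gamma_A\}\le0 .
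\]
So no arrow within the support of $\gamma$ leaves $A$. Thus this support contains no lift of an arrow of $E$, and it is a disjoint union of copies of a subdiagram of $Q$, indexed by $G$. The support of $\alpha$ is connected, so it lies in one copy. Hence $\gamma^*$ and $\alpha^*$ agree on it. By Theorem \ref{thmW}(ii), $\alpha^*\in W_\alpha$, so $\alpha$ is simple.

\emph{From $s$ to $s+1$.} Let $O$ be the mutated orbit. On $M^G$, the value $\theta(e_c)$ is the same for all $c\in O$. Composing the maps of Theorem \ref{thmW}(iii) gives the $G$-equivariant maps $\phi_-=\mathrm{id}$ and $\phi_+\alpha=\alpha+\sum_{c\in O}\{\alpha,e_c\}e_c$.

Let $\alpha'$ be attractive for $\widetilde Q_{s+1}$. If it is supported on $O$, it is simple by connectedness. Otherwise its cone is not contained in the hyperplane $\theta(e_c)=0$. Intersect the cone with a half-space $\pm\theta(e_c)\ge0$, choosing the sign so as to retain both its dimension and the point $(\alpha'_G)^*$. By Theorem \ref{thmW}(iii), $\phi_\pm^{-1}\alpha'$ is attractive for $\widetilde Q_s$. It is therefore a positive multiple of some $e_a$ with $a\notin O$, and $\pm\{(e_a)_G,e_c\}\ge0$. As $P_s$ is coherent, $\pm\{e_a,e_c\}\ge0$ for every $c\in O$. Hence $\phi_\pm e_a=e_a'$, and $\alpha'$ is simple.

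\emph{Conclusion.} Suppose that an entry $p_{ij}$ of $P_l$ has coefficients of both signs. Exchanging $i$ and $j$ if necessary, assume that their sum is at most $0$. Choose $a$ over $i$ and $b$ over $j$ with $q=\{e_a,e_b\}>0$. Apply Theorem \ref{thmW} to the single mutation at $b$. For some positive multiple $\alpha$ of $e_a+qe_b$, we get
\[
W_\alpha\supseteq\{\theta\in\alpha^\perp:\theta(e_b)\le0\}.
\]
Now $\alpha_G^*(\alpha)=\{\alpha_G,\alpha_G\}/|G|=0$, and $\alpha_G^*(e_b)$ is a positive multiple of the sum of the coefficients of $p_{ij}$. So $\alpha$ is attractive but not simple, contradicting the claim.
\end{proof}

\begin{theorem}\label{thmA}
Let $\cS$ and $\bS$ be generalized cluster patterns whose initial diagrams have the same arrows. Suppose that every arrow whose two weights differ is heavy in both diagrams and lies on no oriented cycle. Then $\cS$ and $\bS$ are synchronous. Thus $x_{i;t}\mapsto\overline x_{i;t}$ is a bijection of cluster variables, and it induces isomorphisms of the cluster complexes and of the exchange graphs.
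\end{theorem}
\begin{proof}
Let $E$ be the set of arrows whose weights differ. Proposition \ref{procoh} gives coherent matrices $P_t$ for all $t\in\TT_n$. Every real number $q\ge2$ equals $\lambda+\lambda^{-1}$ for some $\lambda\ge1$. So $Q_{t_0}$ and $\overline Q_{t_0}$ are values of $P$ at two positive points. Evaluation at a positive point preserves the signs of a coherent matrix, and so commutes with mutation. Hence $Q_t$ and $\overline Q_t$ are the values of $P_t$ at these two points.

Fix $t$. Starting from the identity matrix at $t$, define $C$-matrices over $\Lambda$ by \eqref{cmut}, with $p_{kj}$ in place of $q_{kj}$. This makes sense as long as all nonzero coefficients in each column have the same sign. Suppose that this holds up to some step of a path. For large $\nu$, the coefficients of the next matrix are the entries of a rescaled $C$-matrix of the covering. By sign-coherence in the covering, the next matrix has the same property.

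These matrices are therefore defined on all of $\TT_n$ and are coherent. Their values at the two points are the rescaled $C$-matrices of $\cS$ and $\bS$ with initial vertex $t$. So these have the same signs, and Lemma \ref{lemsign} applies.
\end{proof}

\begin{remark}
Neither condition on the arrows can be dropped. Light weights must agree, by \eqref{local}. The oriented triangles with weights $(1,1,4)$ and $(1,1,9)$ are not synchronous: mutation at the vertex between the light arrows turns the heavy weights into $1$ and $4$.
\end{remark}

\subsection{Parents of a cluster variable}
In this subsection we work in a single pattern. For a cluster variable $w$, let $w(\mathbf 1)$ be its value when all initial variables equal $1$. This is a positive integer. Put
\[
v(w)=\frac{\log w(\mathbf 1)}{\sqrt{d_w}}\ \ge0 .
\]
The values of $v$ form a well-ordered set. If $w\notin X$, then positivity gives
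\begin{equation}\label{height}
v(w)>\sum_{x\in X}m_xv(x)\qquad\text{for every exponent $m$ of $w$ in $X$.}
\end{equation}

\begin{definition}\label{defpar}
Let $u\in U$, $X\in\cF(U)$ and $Y\subseteq X\setminus U$. We call $Y$ a {\bf set of parents} of $u$ in $\cF(U)$ if the following hold.
\begin{itemize}
\item[(a)] $v(y)\le v(u)$ for all $y\in Y$.
\item[(b)] There is a real row $\delta$ at $X$, with support exactly $Y$, such that after any sequence of mutations within $\cF(U)$ we have
\[
\delta_x\ne0\ \Longrightarrow\ \delta_xq_{ux}>0\ \text{ and }\ |q_{ux}|\ge2\qquad(x\notin U).
\]
\end{itemize}
\end{definition}

Mutations outside $Y$ do not change $\delta$. So the definition does not depend on $X\in\cF(U\cup Y)$. For the same reason, if $V\supseteq U$ and $V\cup Y$ lies in a cluster, then $Y\setminus V$ is a set of parents of $u$ in $\cF(V)$.

\begin{lemma}\label{lemends}
Let $X,T\in\cF(U)$, and adjoin a frozen variable $\xi$ with a real row $\delta$. Suppose that for each $w\in T\setminus U$, neither the least nor the greatest term of $w$ in $X$ involves $\xi$. Then no term of any such $w$ involves $\xi$.
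\end{lemma}
\begin{proof}
Fix a path from $X$ to $T$ in $\cF(U)$, and a general $\eta\in\mathbb R^{X\setminus U}$. For each variable $x$ on the path, let $\kappa_x$ be the rescaled $\xi$-exponent of the term of $x$ that maximizes $\eta\cdot\beta$. Transport $\eta$ along the path by tropical $y$-mutation. At a mutation $x\mapsto x'$, the sign $\varepsilon$ of $\eta_x$ determines the dominant monomial of the exchange relation. Thus
\[
\eta'_{x'}=-\eta_x,\qquad \eta'_z=\eta_z+[\varepsilon q_{zx}]_+\eta_x,\qquad
\kappa_{x'}=-\kappa_x+\sum_z[\varepsilon q_{zx}]_+\kappa_z+[\varepsilon\delta_x]_+ .
\]
So this step changes $\sum_z\eta_z\kappa_z$ by $-\eta_x[\varepsilon\delta_x]_+$. This quantity is continuous in $\eta$, and it changes sign when the step is reversed.

Let $\Phi(\eta)$ be the sum of these changes, and let $\eta^T$ be the transported vector at $T$. Reading the path in both directions gives
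\[
\Phi(\eta)=\sum_{w\in T\setminus U}\eta^T_w\kappa_w=-\sum_{x\in X\setminus U}\eta_x\kappa'_x ,
\]
where the $\kappa'_x\ge0$ are the analogous exponents for expansions in $T$. All $\kappa_w$ and $\kappa_x'$ are locally constant at general $\eta$. By the second expression, the continuous piecewise linear function $\Phi$ is nonincreasing in each coordinate. By the first expression and the hypothesis, it vanishes on the positive and negative orthants. Hence $\Phi=0$.

The map $\eta\mapsto\eta^T$ is a linear isomorphism near each general point, so all $\kappa_w$ vanish. Thus the $\xi$-exponent vanishes at every vertex of the convex hull of the degrees of $w$. It is an affine function of the degree, so it vanishes on all terms.
\end{proof}

\begin{lemma}\label{lemproj}
Let $Y$ be a set of parents of $u$ in $\cF(U)$, and let $T\in\cF(U)$.
\begin{itemize}
\item[(i)] There is $X\in\cF(U\cup Y)$ such that each $z\in X\setminus(T\cup Y)$ satisfies $v(z)<v(w)$ for some $w\in T\setminus U$.
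\item[(ii)] If $Y\not\subseteq T$, then $v(w)>v(u)$ for some $w\in T\setminus U$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $Y^\pm=\{y\in Y:\pm\delta_y>0\}$. Throughout $\cF(U\cup Y)$ we have $\pm q_{uy}\ge2$ for $y\in Y^\pm$.

(i) By (L3), choose $X_1\in\cF(U\cup Y^-)$ in which the $g$-vectors of $T$ are nonnegative outside $U\cup Y^-$. By (L3) for $-Q$, choose $X\in\cF(U\cup Y)$ in which the greatest terms of the variables of $X_1$ have nonnegative exponents outside $U\cup Y$.

Let $w\in T$. By Lemma \ref{lemslice}(i), the part of $w$ with $\beta|_{Y^-}=0$ is a single monomial in $X_1$, with nonnegative exponents outside $U\cup Y^-$. Expand this monomial in $X$. We see that, among the degrees of $w$ in $X$ that vanish on $Y^-$, there is a greatest one. Call it $\beta$, and call its exponent $m=m(w)$. Then $m_z\ge0$ for all $z\notin Y$.

The matrix $(m(w))_{w\in T}$ is a product of two rescaled $G$-matrices. So it is invertible and independent of the model. By Lemma \ref{lemmodel} we may compute $m(w)$ in a model with $d_w=1$. This shows that its positive entries are at least $1$.

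Put $\rho_\pm=\sum_{y\in Y^\pm}[-m_y]_+$. By Lemma \ref{lemslice}(ii), both vectors
\[
\beta^\pm=\beta\mp\sum_{y\in Y^\pm}[-m_y]_+e_y
\]
are degrees of $w$. The $u$-exponents of the corresponding terms are
\[
K^\pm=m_u-\sum_{y\in Y^\pm}|q_{uy}|\,[-m_y]_+\le m_u-2\rho_\pm ,
\]
and $K^\pm\ge0$ by (L1). Hence $m_u\ge\rho_++\rho_-+K^+/2$. Since $v(y)\le v(u)$ on $Y$, inequality \eqref{height} gives
\begin{equation}\label{key}
v(w)>\tfrac12K^+v(u)+\sum_{z\in X\setminus(U\cup Y)}m_zv(z)\qquad\text{if }w\notin X.
\end{equation}
Let $z\in X\setminus(T\cup Y)$. By invertibility, $m_z(w)\ge1$ for some $w\in T$. As $w\ne z$, this forces $w\notin X$. Now \eqref{key} proves (i).

(ii) Adjoin a frozen variable $\xi$ with row $\delta$. We first show that if the least term of $w\in T$ in $X$ involves $\xi$, then $v(w)>v(u)$.

This hypothesis does not depend on the model, by the recursion in the proof of Lemma \ref{lemends}. Neither does $K^+$. So we may estimate $K^+$ in a model with $d_w=1$. By Definition \ref{defpar}(b), each exchange relation in $\cF(U)$ has the form
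\[
xx'=M_0+u^a\xi^bM_1 ,\qquad a,b\geq 0,
\]
where $M_0,M_1$ are monomials in the other variables. Moreover, $b>0$ implies $a\sqrt{d_u}=|q_{ux}|\sqrt{d_x}\ge2$. Expand the variables of $\cF(U)$ in $X$ as power series in $u$. By induction along mutations, the constant terms are nonzero and subtraction-free, and the coefficient of $u^c$ is free of $\xi$ whenever $c\sqrt{d_u}<2$. So every term of $w$ that involves $\xi$ has rescaled $u$-exponent at least $2$.

Since $\beta^+$ vanishes on $Y^-$, we have $\delta\cdot\beta^+\ge0$. If the least term involves $\xi$, then by (L2) so does the term of degree $\beta^+$. Hence $K^+\ge2$ and $w\notin X$, and \eqref{key} gives $v(w)>v(u)$.

Applying this to $(-Q,-\delta)$ gives the same conclusion if the greatest term involves $\xi$. The $\xi$-exponent of a term depends only on the restriction of its degree to $Y$. So both statements hold for every $X\in\cF(U\cup Y)$.

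Now suppose that $Y\not\subseteq T$ and that $v(w)\le v(u)$ for all $w\in T\setminus U$. Choose $X\in\cF(U\cup Y)$ afresh, by applying (L3) to $T$. By the above and Lemma \ref{lemends}, $\delta$ vanishes on all degrees of all $w\in T$. As $T\ne X$, some $w\in T$ has a $g$-vector with a negative entry $g_y$, and necessarily $y\in Y$. By Lemma \ref{lemslice}(ii), $|g_y|e_y$ is a degree of $w$. This contradicts $\delta_y\ne0$.
\end{proof}

\begin{proposition}\label{propar}
Let $Y$ and $Y'$ be sets of parents of $u$ and $u'$ in $\cF(U)$, where possibly $u=u'$. Then some cluster contains $U\cup Y\cup Y'$.
\end{proposition}
\begin{proof}
Assume that $v(u')\le v(u)$ and that no such cluster exists. Enlarge $U$ as far as possible, subject to each of $U\cup Y$ and $U\cup Y'$ lying in a cluster. Remove the added elements from $Y$ and $Y'$. Then a cluster of $\cF(U\cup Y)$ and a cluster of $\cF(U\cup Y')$ always meet exactly in $U$.

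Choose $T\in\cF(U\cup Y)\cup\cF(U\cup Y')$ minimizing $\|T\|=\max_{w\in T\setminus U}v(w)$. Suppose that $\|T\|>v(u)$. Apply Lemma \ref{lemproj}(i) to the set of parents that $T$ does not contain. This gives a cluster $X$ in the same union with $\|X\|<\|T\|$, which is impossible. Hence $\|T\|\le v(u)$.

Applying Lemma \ref{lemproj}(i) to $Y'$ if necessary, we obtain $T'\in\cF(U\cup Y')$ with $\|T'\|\le v(u)$. As $Y\not\subseteq T'$, this contradicts Lemma \ref{lemproj}(ii).
\end{proof}

\subsection{The rank two criterion}
Adapting Reading's term \cite{R2}, we say that $\bS$ {\bf dominates} $\cS$ if
\[
q^t_{ij}\,\overline q^t_{ij}\ge0\quad\text{and}\quad|q^t_{ij}|\le|\overline q^t_{ij}|\qquad\text{for all }t,i,j.
\]
For example, this holds in Theorem \ref{thmA} when weights are only increased. Indeed, each entry of $P_t$ is, up to sign, a nonnegative combination of products of elements $\zeta_e^a+\zeta_e^{-a}$.

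\begin{theorem}\label{thmB}
Let $\cS$ and $\bS$ be generalized cluster patterns such that $\bS$ dominates $\cS$. Then they are synchronous if and only if
\[
\min\big(r_ir_j|b^t_{ij}b^t_{ji}|,4\big)=\min\big(\overline r_i\overline r_j|\overline b^t_{ij}\overline b^t_{ji}|,4\big)\qquad\text{for all }t,i,j.
\]
\end{theorem}

Until the proof of the theorem, assume that $\bS$ dominates $\cS$, that \eqref{local} holds, and that $Q_{t_0}\ne\overline Q_{t_0}$. We work in the exchange graph of either one of the two patterns. The argument is the same for both.

For a cluster $X$, define a graph $\Omega_X$ on $X$. Join $x$ and $y$ if the corresponding entries of $Q_t$ and $\overline Q_t$ differ at some vertex $t$ carrying $X$. Mutation is invertible, so $\Omega_X$ always has an edge. By domination and \eqref{local}, all its edges are heavy in both patterns. Under a mutation $x\mapsto x'$, the neighbours of $x'$ are those of $x$.

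Call $U$ {\bf rigid} if $\Omega_X$ has no edge inside $X\setminus U$ for some $X\in\cF(U)$. This then holds for all $X\in\cF(U)$, since paths in $\cF(U)$ lift to $\TT_n$ and mutation commutes with restriction.

\begin{lemma}\label{lemrigid}
Let $U$ be rigid, $u\in U$ and $X\in\cF(U)$. Let $Y$ be the set of $\Omega_X$-neighbours of $u$ in $X\setminus U$. Then $Y$ satisfies Definition \ref{defpar}(b). Moreover, $Y$ is the set of neighbours of $u$ outside $U$ in every cluster of $\cF(U\cup Y)$.
\end{lemma}
\begin{proof}
For each vertex $t$ carrying $X$, put $\delta^t=(\overline q^t_{ux}-q^t_{ux})_{x\notin U}$. Lift a path in $\cF(U)$ so that it starts at $t$. Along the lift, the two matrices agree outside the rows and columns of $U$. By domination, the two rows indexed by $u$ and their difference have weakly the same signs.

The rule \eqref{mut} is additive on rows with weakly the same signs. So the mutations of $\delta^t$ are the differences of the two rows along the lift. In particular, they satisfy the implication in Definition \ref{defpar}(b). By additivity, so do the mutations of any finite sum of the $\delta^t$, and a suitable sum has support $Y$. Finally, mutations outside $Y$ change none of the $\delta^t$.
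\end{proof}

Fix a well-order $\prec$ on the cluster variables such that $v(x)<v(y)$ implies $x\prec y$. Let $J\subseteq U$, and let $\ell$ be a cluster variable with $\ell\preceq u$ for all $u\in J$. Define $\cF(U;J,\ell)$ as the full subgraph of those $X\in\cF(U)$ for which
\begin{itemize}
\item every edge of $\Omega_X$ inside $X\setminus U$ has an end $\prec\ell$;
\item for each $u\in J$, all neighbours of $u$ in $X\setminus U$ are $\prec u$.
\end{itemize}
The next proof uses peak reduction, in the manner of Whitehead.

\begin{lemma}\label{lempeak}\
\begin{itemize}
\item[(i)] $\cF(U;J,\ell)$ is connected or empty.
\item[(ii)] It is nonempty if $J\neq\emptyset$ and $\cF(U;\{u\},\ell)\ne\emptyset$ for every $u\in J$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $n-|U|$.

Suppose first that $U$ is rigid, so that the first condition is vacuous. If $X\in\cF(U;\{u\},\ell)$, then by Lemma \ref{lemrigid} the neighbours of $u$ outside $U$ form a set of parents $Y_u$. By Proposition \ref{propar}, two such sets for the same $u$ lie in a common cluster of $\cF(U)$. By Lemma \ref{lemrigid}, they are then equal. Thus $\cF(U;\{u\},\ell)$ is empty or equals $\cF(U\cup Y_u)$. Both assertions now follow from Proposition \ref{propar} and Theorem \ref{thmCL}(ii),(iii).

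Suppose now that $U$ is not rigid. For $X\in\cF(U)$, let $H(X)$ be the largest of the smaller ends of the edges of $\Omega_X$ inside $X\setminus U$. For $h\notin U$, write $U_h=U\cup\{h\}$. Then
\begin{align*}
\cF(U_h;\{h\},h)&=\{X\in\cF(U):h\in X,\ H(X)\prec h\},\\
\cF(U_h;J,h)&=\{X\in\cF(U;J,\ell):h\in X,\ H(X)\preceq h\}\qquad(h\prec\ell).
\end{align*}

\emph{Mutating at $h=H(X)$ increases $H$.} Indeed, $h$ has a neighbour $y\succ h$ outside $U$. The exchange relation gives $v(h)+v(h')>2v(y)$, so $h'\succ y$. Thus $y$ is the smaller end of the edge $yh'$.

\emph{Removing peaks.} Take a path in $\cF(U)$ on which the maximum $h$ of $H$ is attained at neither end. Consider a maximal run of consecutive clusters with $H=h$. By the previous paragraph, the clusters just before and just after the run contain $h$. So they lie in $\cF(U_h;\{h\},h)$, which is connected by induction. Replacing each run by a path in this graph lowers the maximum. Since $\prec$ is a well-order, any two clusters of $\cF(U)$ are joined by a path on which $H$ is largest at an end.

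\emph{Descending.} Let $h_0$ be the least value of $H$ on $\cF(U)$. Let $X\in\cF(U;J,\ell)$ have $H(X)=h\succ h_0$. Join $X$ to a cluster of level $h_0$ by a path with $H\preceq h$. The first cluster on it with $H\prec h$ lies in $\cF(U_h;\{h\},h)$, so this graph is nonempty. Each $\cF(U_h;\{u\},h)$ with $u\in J$ contains $X$. By induction, $\cF(U_h;J\cup\{h\},h)$ is nonempty. It lies in the connected graph $\cF(U_h;J,h)$, which contains $X$. Hence $X$ is joined within $\cF(U;J,\ell)$ to a cluster of lower level.

By repetition, every cluster of $\cF(U;J,\ell)$ is joined within that graph to $\cF(U_{h_0};J,h_0)$. The latter is connected by induction, which proves (i).

Under the hypothesis of (ii), we have $h_0\prec\ell$. The same descent shows that $\cF(U_{h_0};\{u\},h_0)\neq\emptyset$ for each $u\in J$. By induction $\cF(U_{h_0};J,h_0)\ne\emptyset$, which proves (ii).
\end{proof}

\begin{proposition}\label{proloops}
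In the exchange graph of either pattern, every closed path is homotopic to a product of conjugates of closed paths, each of which keeps some cluster variable fixed.
\end{proposition}
\begin{proof}
The empty set is not rigid, so $H$ is defined for $U=\emptyset$. We use induction on the maximum $h$ of $H$ on the closed path. If $H$ is constant on the path, then the path keeps $h$ fixed. Otherwise, base the path at a cluster of lower level and remove the peaks as above. Each run and its replacement together form a closed path of clusters containing $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Necessity was shown in Section 2.1. We prove sufficiency by induction on $n$. If $Q_{t_0}=\overline Q_{t_0}$, which includes the case $n=1$, we apply Lemma \ref{lemsign}. Otherwise Proposition \ref{proloops} is available.

Let $\Gamma$ and $\overline\Gamma$ be the deck groups of $\TT_n$ over the two exchange graphs. By Theorem \ref{thmCL}(iv), their elements are given by the periods $(t,t',\sigma)$: such an element sends $t$ to $t'$ and permutes all edge labels by $\sigma$.

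By Proposition \ref{proloops}, $\Gamma$ is generated by periods for which the path from $t$ to $t'$ omits some label $i$. Freeze $i$ at $t$ in both patterns. The resulting patterns of rank $n-1$ still satisfy domination and \eqref{local}. They are synchronous by induction and Theorem \ref{thmCL}(i). So these generators lie in $\overline\Gamma$, and $\Gamma\subseteq\overline\Gamma$. The same argument for the other exchange graph gives $\overline\Gamma\subseteq\Gamma$. Thus the patterns have the same periods.
\end{proof}

\section{Applications of Theorem \ref{thmA}}

We begin with Happel's question, as recorded in \cite{W}.

\begin{corollary}\label{corHappel}
Let two finite acyclic quivers differ only in the multiplicities of their multiple arrows, these being at least $2$ in both. Then their exchange graphs are isomorphic. So are the simplicial complexes of tilting modules of their path algebras over an algebraically closed field.
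\end{corollary}
\begin{proof}
Theorem \ref{thmA} gives an isomorphism of cluster complexes that preserves the initial cluster. By \cite{CK}, the complex of tilting modules is the full subcomplex on the non-initial cluster variables.
\end{proof}

Theorem \ref{thmA} also shows that, if $k$ lies on no oriented cycle of the initial diagram, then the degree $r_k$ may be replaced by $\min(r_k,4)$ without changing the cluster complex. Our last result assumes nothing about the second pattern.

\begin{theorem}\label{thmclass}
Suppose that the initial diagram of $\cS$ is connected, that no heavy arrow lies on an oriented cycle, and that no three heavy arrows form a triangle. For any generalized cluster pattern $\bS$ of the same rank, the following are equivalent.
\begin{itemize}
\item[(i)] $\cS$ and $\bS$ are synchronous.
\item[(ii)] Condition \eqref{local} holds.
\item[(iii)] The initial diagrams have the same truncated weights, and their orientations are equal or opposite.
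\end{itemize}
\end{theorem}
\begin{proof}
We know that (i) implies (ii). Theorem \ref{thmA} shows that (iii) implies (i), after replacing $\overline B$ by $-\overline B$ if needed.

Assume (ii), and write $Q=Q_{t_0}$, $\overline Q=\overline Q_{t_0}$. By connectedness, it suffices to show that the orientations are equal or opposite on each connected subdiagram with three vertices $i,j,k$. A path is oriented exactly when mutation at its central vertex creates an arrow. So we need only consider triangles.

Up to reversal, a triangle is either cyclic, or acyclic with a specified middle vertex. Put $r=|q_{ij}|$, $p=|q_{ik}|$ and $q=|q_{jk}|$. Mutation at $k$ turns $r$ into $r$, $r+pq$ or $|pq-r|$, according as $k$ is a source or sink, $k$ is the middle vertex, or the triangle is cyclic.

\emph{No heavy arrow.} The product of the three weights is a square, so they are $1,a,a$ for some $a\le3$. The triangle is cyclic exactly when some mutation deletes an arrow. Otherwise the middle vertex is the one at which mutation creates a heavy arrow. By \eqref{local}, both tests give the same answer for $Q$ and $\overline Q$.

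\emph{One heavy arrow, joining $j$ and $k$.} The triangle is acyclic in $Q$, and we may assume that $j$ is a source or sink of it. Suppose that it is cyclic in $\overline Q$. Comparing the mutations at $j$ gives $|\overline q_{jk}|=2p/r$. Mutation at $i$ then turns $|\overline q_{jk}|$ into $p\,|r-2/r|\le p<2$, while this arrow stays heavy in $Q$. This contradicts \eqref{local}, so both triangles are acyclic. In each of them, $j$ or $k$ is the middle vertex exactly when mutation there makes a light arrow heavy. So the middle vertices agree.

\emph{Two heavy arrows, meeting at $k$.} In any such triangle $pq-r>2$. So $k$ is a source or sink exactly when mutation at $k$ keeps the third arrow light. Suppose that $k$ is a source or sink in $Q$, and hence in $\overline Q$. Mutate at $i$ and then at $j$. By \eqref{mut}, both arrows at $k$ are still heavy, and $k$ is now a source or sink exactly when $j$ was the middle vertex. So the middle vertices agree.

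It remains to treat the case where $k$ is the middle vertex in $Q$. Mutate both triangles at the source of the triangle in $Q$. By the case just treated, the new orientations are equal or opposite. The mutated vertex is then a source or sink in both, so the same holds for the original orientations.
\end{proof}

\begin{remark}
The hypothesis on triangles cannot be dropped. All acyclic quivers with at least two arrows between every pair of vertices have exchange graph $\TT_n$ \cite{W}, whatever their orientation. These examples still satisfy \eqref{local}, in agreement with the conjecture in the introduction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} R. Akagi and Z. Chen, \emph{Real $C$-, $G$-structures and sign-coherence of cluster algebras}, arXiv:2509.06486.

\bibitem{AO} C. Amiot and S. Oppermann, \emph{Cluster equivalence and graded derived equivalence}, Doc. Math. 19 (2014).

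\bibitem{CK} P. Caldero and B. Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem{CGY} P. Cao, Y. Gyoda and T. Yurikusa, \emph{Bongartz completion via $c$-vectors}, arXiv:2106.11668.

\bibitem{CL1} P. Cao and F. Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. 377 (2020).

\bibitem{CL2} P. Cao and F. Li, \emph{On some combinatorial properties of generalized cluster algebras}, J. Pure Appl. Algebra 225 (2021). Numbering follows the arXiv version of October 2019.

\bibitem{CZ} W. Chang and B. Zhu, \emph{Cluster automorphism groups and automorphism groups of exchange graphs}, arXiv:1506.02029.

\bibitem{CS} L. Chekhov and M. Shapiro, \emph{Teichm\"uller spaces of Riemann surfaces with orbifold points of arbitrary order and cluster variables}, Int. Math. Res. Not. (2014).

\bibitem{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. I. Cluster complexes}, Acta Math. 201 (2008).

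\bibitem{FZ1} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002).

\bibitem{FZ2} S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003).

\bibitem{FZ4} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007).

\bibitem{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem{HL} M. Huang and F. Li, \emph{Unfolding of acyclic sign-skew-symmetric cluster algebras and applications to positivity and $F$-polynomials}, arXiv:1609.05981.

\bibitem{HK} A. Hubery and H. Krause, \emph{A categorification of non-crossing partitions}, arXiv:1310.1907.

\bibitem{IS} K. Igusa and R. Schiffler, \emph{Exceptional sequences and clusters}, J. Algebra 323 (2010).

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, arXiv:1303.3253.

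\bibitem{Ma} T. Mandel, \emph{Theta bases are atomic}, Compos. Math. 153 (2017).

\bibitem{Mu} G. Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. 23 (2016).

\bibitem{N} T. Nakanishi, \emph{Synchronicity phenomenon in cluster patterns}, J. London Math. Soc. 103 (2021).

\bibitem{NZ} T. Nakanishi and A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. 565 (2012).

\bibitem{R1} N. Reading, \emph{Universal geometric cluster algebras}, Math. Z. 277 (2014).

\bibitem{R2} N. Reading, \emph{Dominance phenomena: mutation, scattering and cluster algebras}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{ST} D. Speyer and H. Thomas, \emph{Acyclic cluster algebras revisited}, in Algebras, Quivers and Representations, Abel Symp. 8, Springer, 2013.

\bibitem{W} M. Warkentin, \emph{Exchange graphs via quiver mutation}, Ph.D. thesis, Technische Universit\"at Chemnitz, 2014.

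\end{thebibliography}

\end{document}
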